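# Information reconciliation by recursive pairing with a proven finite-length efficiency for quantum key distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an interactive information reconciliation scheme in which both parties only compute parities, so that neither needs an iterative decoder. For $n$ bits with independent errors of known rate $Q$, we prove a finite-length bound on the leakage whose excess over the Shannon limit is an explicit multiple of $n^{0.55}$. At the industrial block size $n=1.36\times10^6$ it guarantees an efficiency $f_{\rm ec}\le1.023$ and a frame error rate below $3\times10^{-4}$ for all $Q$ from 2% to 11%. At $n=10^8$ it guarantees $f_{\rm ec}\le1.007$ from 0.5% to 11%. The asymmetric adaptive LDPC scheme has $f_{\rm ec}\ge1.15$, and the lowest simulated value known to us, for optimized Cascade, is 1.025. We also bound the penalty for underestimating the error rate. The price of these gains is a large number of communication rounds.

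**Keywords:** quantum key distribution, QKD, information reconciliation, error correction, finite-length analysis, Cascade, polarization.

## 1 Introduction

In quantum key distribution (QKD), the sifted keys of Alice and Bob differ in a small fraction of positions, called the quantum bit error rate (QBER). Information reconciliation (IR) removes these differences by public discussion. Every disclosed bit shortens the secret key, so IR schemes are ranked by their efficiency $f_{\rm ec}$, the ratio of the disclosed amount to the Shannon minimum.

Practical systems also limit the available computing power, especially at the transmitter. Symmetric blind reconciliation [2] runs a low-density parity-check (LDPC) decoder on both sides. Borisov, Petrov and Tayduganov [1] kept nearly the same efficiency with a decoder on Bob's side only, using an *a priori* QBER estimate and an adaptive disclosure rule. On blocks of $1.36\times10^6$ bits they report a frame error rate (FER) below $10^{-3}$. By construction, their efficiency is at least 1.15.

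Lower values have been obtained by simulation. Polar codes reach 1.046 on gigabit blocks [8], and a fast implementation of Cascade [3,4] reaches 1.038 [7]. The lowest value known to us is 1.025, due to Pacher et al. [5]. It is quoted as the record in [6], and it does not improve substantially with longer frames.

The proven results are of a different kind. Interactive random hashing comes very close to the Shannon limit, but needs an exhaustive search [3,9]. Polar codes have an excess leakage $O(n^{0.79})$ [10]. Very large kernels bring the exponent arbitrarily close to $1/2$ [11], without useful constants at QKD block sizes.

In this work we give a scheme with $O(n\log n)$ bit operations whose *proven* efficiency is below all the values above at practical block sizes. It splits the error pattern recursively by a step that wastes no information. It stops before the pieces become too small to pay for their own verification.

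The ingredients are known. The splitting step is Peres's iteration of the von Neumann extractor [12], applied to the error pattern. It is also Arıkan's transform [13], with the bits regrouped after each step. Asymptotic uses of this decomposition appear in entanglement distillation [14,15] and in QKD [16], and bits are sorted by reliability in [5]. Bisection and random parity checks come from [3,17]. Bounding a recursion by a test function is standard for polar codes [10]. Our contributions are the rule that combines these steps and its explicit analysis.

Section 2 sets out the model and the metrics, and Section 3 describes the scheme. Section 4 proves the bounds. Section 5 compares them with earlier schemes, and Section 6 concludes.

## 2 Information reconciliation with parity queries

Let $\boldsymbol e=\boldsymbol x_A\oplus\boldsymbol x_B$ be the error pattern. We assume that its $n$ bits are independent and equal 1 with probability $Q<1/2$. The parties share public random bits and an *a priori* estimate $\hat Q$. We write $\log$ for the binary logarithm and $h$ for the binary entropy.

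In a *query*, Alice discloses the parity of a subset of her key, and Bob replies whether it agrees with his. Both thus learn a parity of $\boldsymbol e$. We need the following randomized form of bisection.

**Lemma 1.** *Among $N$ bits whose sum is known to be odd, a bit equal to 1 can be found with at most $\log N+0.087$ queries on average.*

*Proof.* Let $2^i\le N<2^{i+1}$. Form $N-2^i$ random disjoint pairs and leave the other bits single. Order the resulting $2^i$ groups at random. Bisection finds an odd group with $i$ queries, and a pair needs one more query. By symmetry, the group found is uniform among the odd groups.

Suppose there are $N_1$ ones, of which $N_2$ lie in pairs, and that $c$ pairs contain two ones. The group found is a pair with probability
$$\mathbb E\,\frac{N_2-2c}{N_1-2c}\le\frac{\mathbb E N_2}{N_1}=2-\frac{2^{i+1}}N .$$
Finally, $2-2/u-\log u<0.087$ for $1\le u<2$. ∎

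### IR performance metrics

Let $\mathrm{leak}$ be the number of queries and FER the probability that a block fails. We define
$$f_{\rm ec}=\frac{\mathbb E[\,\mathrm{leak}\mid\text{success}\,]}{n\,h(Q)} .$$
As in [1], the final verification hash is not counted. The key length formula used there is
$$\ell_{\rm sec}\simeq n(1-\mathrm{FER})\big\{\kappa_1^l[1-h(E_1^u)]-f_{\rm ec}h(Q)\big\},\tag{1}$$
where $\kappa_1^l$ and $E_1^u$ bound the single-photon fraction and its error rate.

In our scheme, Bob's replies and the choice of queries depend only on $\boldsymbol e$ and the public randomness. The leakage accounting is therefore that of Cascade: only Alice's bits are charged, provided that the security analysis gives $\boldsymbol e$ to the eavesdropper [18].

## 3 Recursive pairing scheme

For $0<p<1/2$ we use the notation
$$q=1-p,\quad \theta=1-2p,\quad r=p/q,\quad s^2=p^2+q^2,\quad \lambda=-\tfrac12\ln\theta,$$
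$$d(p)=1-h(p),\qquad \varphi(p)=\sqrt{pq}-p,\qquad p_j=\tfrac12\big(1-\theta^{2^j}\big),\qquad p^+=p^2/s^2 .$$
Here $p_j$ is the probability that a block of $2^j$ bits has odd parity. Note that $r=\tanh\lambda$ and $\lambda-\lambda^2\le p\le r\le\lambda$.

The scheme is a tree of subproblems, called *nodes*. A node is a string of parities of $\boldsymbol e$ that has to be found. It carries a label $(\mu,p)$, giving its nominal length and error rate. Its actual length $m$ is random. The root is $\boldsymbol e$, with label $(n,\hat Q)$. Each node is solved by *disclosure*, which queries all its bits, or by one of the following two steps.

### 3.1 Pairing step

1. Split the string into pairs. If one bit is left over, query it.
2. Solve the string of pair sums. This is the first child, with label $(\mu/2,\,p_1)$.
3. Query the first bit of every pair with sum 1.
4. Solve the string of first bits of the pairs with sum 0. This is the second child, with label $(\mu s^2/2,\,p^+)$.

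Suppose the bits of the node are independent with rate $p$. Given the pair sums, the bits in step 3 are exactly uniform, and those in step 4 are independent with rate $p^+$. The chain rule gives
$$2h(p)=h(p_1)+p_1+s^2h(p^+),\qquad\text{or}\qquad 2d(p)=d(p_1)+s^2d(p^+).\tag{2}$$

### 3.2 Grouping step and cleanup

This step has a block size $k=2^j$ and a verification parameter $v$.

1. Split the string into blocks of $k$ bits. If an incomplete block remains, query its parity.
2. Solve the string of parities of the complete blocks. This is the child, with label $(\mu/k,\,p_j)$.
3. In each odd block, find and correct one error with at most $j$ queries. All blocks are now even.
4. *Cleanup.* Make a check: query the parity of the remaining errors on a fresh uniformly random subset $S$. If it is odd, use Lemma 1 to find a block whose intersection with $S$ is odd. The rest of this block is then odd too. Use Lemma 1 to correct one error in each of the two parts. We call this a *repair*. Repeat until $v$ consecutive checks are even.

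A block of key fails if some cleanup stops while errors remain. The output is then wrong, and the verification hash is there to detect this. To ensure termination, the parties abort if a cleanup has to search an empty set or exceeds $m/2$ repairs. Neither can happen before a failure.

### 3.3 Step selection

To a node we assign a *weight* $z$ and a *budget* $\Psi$,
$$z=\sqrt\mu\,\varphi(p),\qquad \Psi(\mu,p)=14\,\mu^{0.55}\varphi(p).$$
The second child of a pairing step has weight $z^+=\sqrt{\mu/2}\;p\theta/s$. The step is chosen as follows.

- If $(\mu+1)d(p)\le\Psi(\mu,p)$, use disclosure.
- Otherwise, if $z^+\ge3/2$, use pairing.
- Otherwise use grouping, with the least $j\ge1$ that satisfies (a) $p_j\ge1/4$, or (b) $j\ge2$ and $2^j\mu\lambda^2\ge6$.

If this $j$ satisfies (a), the grouping is *terminal* and its child is solved by disclosure. All other children are treated by the same rule. The tree depends only on $n$ and $\hat Q$, so it can be prepared in advance.

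## 4 Leakage analysis

Throughout, $v\ge20$, $n\varphi(\hat Q)^2\ge9/4$, and
$$\Psi_0=14\,n^{0.55}\Big(\sqrt{\hat Q(1-\hat Q)}-\hat Q\Big).$$

**Theorem 1.** *If $\hat Q=Q$, then*
$$\mathbb E[\,\mathrm{leak}\cdot\mathbf 1_{\rm success}]\le n\,h(Q)+\frac{v+2}{22}\,\Psi_0,\qquad \mathrm{FER}\le2^{-v}\,\frac{\Psi_0}6 .$$

**Theorem 2.** *Let $\hat Q\le Q$ and $\mathcal D=nD(Q\|\hat Q)$, where $D$ is the binary relative entropy in nats. Then*
$$\mathbb E[\,\mathrm{leak}\cdot\mathbf 1_{\rm success}]\le n\,h(Q)+\Big(\frac{v+2}{22}+\frac14\Big)\Psi_0+3.5\Big(\sqrt{\Psi_0\mathcal D}+\mathcal D\Big),$$
$$\mathrm{FER}\le2^{-v}\Big(\frac{\Psi_0}6+\sqrt{\frac{\Psi_0\mathcal D}3}+\frac{\mathcal D}3\Big).$$

We assume $\hat Q=Q$ until Section 4.4.

### 4.1 Cost of one step

For a grouping node, let $a=(kp-p_j)/2$. This is the mean of $\lfloor N/2\rfloor$, where $N$ is the number of errors in a block. Put
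$$J=\frac{\mu a}k,\qquad Y=\frac{1.2}{e}\,kr^2(\mu+k+1),\qquad \ell(Y)=\begin{cases}\log Y,&Y\ge e,\\ (Y/e)\log e,&Y\le e.\end{cases}$$
The function $\ell$ is nonnegative, increasing, and convex in $\ln Y$. Define the *cost* of a node as $\mu d(p)$ for disclosure, $d(p)$ for pairing, and $v+1+J\ell(Y)$ for grouping.

**Lemma 2.** *The mean of $\mathrm{leak}\cdot\mathbf 1_{\rm success}$ is at most $nh(Q)$ plus the sum of the costs of all nodes. Moreover, $\mathrm{FER}\le2^{-v}\sum J$, where the sum is over grouping nodes.*

*Proof.* Consider the ideal run, in which a cleanup continues whenever errors remain. It coincides with the real run if the latter succeeds. While errors remain, each check is odd with probability $1/2$. Hence FER is at most $2^{-v}$ times the mean number of repairs in the ideal run.

In the ideal run the bits of a node are, given $m$, independent with rate $p$. The length of a child is either $\lfloor m/k\rfloor$, with $k=2$ for pairing, or binomial with parameters $\lfloor m/2\rfloor$ and $s^2$. By induction,
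$$\mathbb E m\le\mu,\qquad \mathbb E[m(m-1)]\le\mu^2.\tag{3}$$

Call the *excess* of a node the mean number of queries in its subtree minus $\mathbb E m\cdot h(p)$. It suffices to show that the excess is at most the cost of the node plus the excesses of its children. This is clear for disclosure. For pairing it follows from (2), since only the leftover bit is disclosed at a loss.

Now consider grouping with $B=\lceil m/k\rceil$ blocks. A repair needs two checks on average, and $\log B+0.087$ queries to find the block. That block holds at least two errors. So, conditionally on the parities of $S$ in all blocks, each of its positions lies in $S$ with probability $1/2$. By Jensen's inequality, the two searches inside it need at most $2(j-1)+2\cdot0.087$ queries on average. A repair therefore takes at most $2j+\log(1.2B)$ queries on average.

Let $a_i$ be the mean of $\lfloor N/2\rfloor$ for a block of $i$ bits, and let $o_i$ be the probability that this block is odd. Then $a_{i+1}-a_i=p\,o_i$ increases with $i$. So the mean number of repairs, given $m$, is at most $ma/k$, even with an incomplete block. This proves the bound on FER.

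Apart from the child, the step thus uses on average at most $v+1$ queries, plus $j$ per error, plus $\log(1.2B)$ per repair. Its excess is at most that of the child plus
$$v+1+\mathbb E\Big[\frac mk\Big(\Delta+a\log\frac{1.2(m+k)}k\Big)\Big],\qquad \Delta=jkp-kh(p)+h(p_j).\tag{4}$$

To bound $\Delta$, replace $h(p_j)$ by the cross-entropy with the distribution of odds $kr:1$. This gives
$$\Delta\ln2\le a\ln(k^2r^2)+\ln u_k,\qquad u_i=q^i(1+ir).$$
Since $o_i/(1-o_i)=\tanh(i\lambda)\le ir$, we have
$$\frac{u_{i+1}}{u_i}=1-p\,\frac{ir}{1+ir}\le1-p\,o_i .$$
Hence $\ln u_k\le-a$, and $\Delta\le a\log(k^2r^2/e)$.

Finally, let $\rho=1.2kr^2/e$ and $Y_0=\max(Y,e)$. Use $\ln\xi\le\ln Y_0-1+\xi/Y_0$ with $\xi=\rho(m+k)$. By (3),
$$\mathbb E\big[m\log(\rho(m+k))\big]\le\mu\,\ell(Y).\tag{5}$$
So (4) is at most $v+1+J\ell(Y)$. ∎

### 4.2 Splitting the budget

**Lemma 3.** *For all $\mu>0$ and $0<p<1/2$,*
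$$\Psi(\mu/2,p_1)+\Psi(\mu s^2/2,p^+)\le\Psi(\mu,p).$$

*Proof.* Put $t=\sqrt r$ and $R=\sqrt{1+t^4}$. The weights of the two children, divided by $z$, are
$$x=\frac{(1+t)(R-\sqrt2\,t)}{1-t^4},\qquad y=\frac{t(1+t)}{\sqrt2\,R}.\tag{6}$$
We must show that $x+ys^{0.1}\le2^{0.05}=1.03526\ldots$

*Case $t\le0.6$.* We have $R\le1+t^4/2$ and $s^{0.1}\le1-0.1pq\le1-0.054t^2$. Bounding convex functions by their chords gives
$$\frac1R\le1-0.45t^4,\qquad \frac{3/2-\sqrt2\,t}{1-t}\le1.5+0.215t,\qquad \frac1{1+t^2}\le1-0.735t^2 .$$
It follows that
$$x\le(1+t)(1-\sqrt2\,t)+t^4(1.5+0.215t)(1-0.735t^2),$$
$$ys^{0.1}\le t(1+t)(1-0.05t^2-0.45t^4)/\sqrt2 .$$
Adding these, $x+ys^{0.1}\le1+P(t)$, where
$$P(t)=0.293t-0.707t^2-0.035t^3+1.465t^4-0.1t^5-1.42t^6 .$$
Its values, rounded up, are:

| $t$ | 0 | 0.1 | 0.2 | 0.25 | 0.3 | 0.35 | 0.4 | 0.5 | 0.6 |
|---|---|---|---|---|---|---|---|---|---|
| $P$ | 0 | 0.0224 | 0.0323 | 0.0338 | 0.0340 | 0.0333 | 0.0326 | 0.0317 | 0.0296 |

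On $[0,0.6]$ we have $P''=-1.414-0.21t+t^2(17.58-2t-42.6t^2)\ge-1.6$. On an interval of length $\delta$, $P$ therefore exceeds its chord by at most $0.2\delta^2$. Hence $P\le0.0346$.

*Case $t\ge0.6$,* that is, $\theta\le8/17$. Put $Z=\sqrt{1-\theta^2}$ and $Z_1=\sqrt{1-\theta^4}\ge0.975$. In these variables
$$x^2=\theta^2q\,\frac{1+Z}{1+Z_1},\qquad y^2=\frac{(1-\theta)(1+Z)}{2(1+\theta^2)},\qquad s^2=\frac{1+\theta^2}2 .$$
We use the Cauchy–Schwarz inequality and the chord bound $(1+\theta^2)^{-0.9}\le1-0.74\theta^2$:
$$(x+ys^{0.1})^2\le\frac{x^2}\theta+\frac{y^2s^{0.2}}{1-\theta}\le\Big(1-\frac{\theta^2}4\Big)\big(0.9331+0.507\theta-0.183\theta^2\big).$$
The right side increases on $[0,8/17]$ and is below $1.069<2^{0.1}$ at the endpoint. ∎

### 4.3 Cost of the whole tree

We first collect some monotonicity facts. With $t=\sqrt r$,
$$\varphi=\frac{\theta t}{1+t},\qquad \frac p\varphi=\frac t{1-t},\qquad \frac{pq}\varphi=\frac t{(1-t)(1+t^2)},\qquad d(p)=\sum_{i\ge1}\frac{\theta^{2i}}{2i(2i-1)\ln2}.$$
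As $p$ grows, the ratios $p/\varphi$, $pq/\varphi$, $r/\varphi$ and $y=z^+/z$ increase. The ratios $p/\lambda$, $\varphi/\lambda$, $\varphi^2/\lambda$ and $d(p_j)/\varphi^2$, for each $j\ge0$, decrease. The function $\varphi$ increases up to its maximum $(\sqrt2-1)/2$ at $p=0.14644\ldots$ Consequently,
$$\Psi=14z^{1.1}\varphi^{-0.1}\ge16.38\,z^{1.1}.\tag{7}$$

For $\mu\ge2$, the rule chooses disclosure in each of the following cases:

- **(i)** $p\ge0.1464$ and $z\le1.8$;
- **(ii)** $p\ge0.22$ and $z^+<3/2$.

Indeed, $(\mu+1)d/\Psi$ increases with $\mu$ for $\mu\ge2$, so it suffices to test the largest $z$. In case (i), $d/\varphi^2\le9.31$ and $d\le0.4$. At $z=1.8$ this gives $(\mu+1)d<30.6$, while $\Psi>31.2$. In case (ii), $y\ge0.553$, so $z<2.72$. Here $d/\varphi^2\le6.36$ and $d\le0.24$. At $z=2.72$ this gives $(\mu+1)d<47.3$, while $\Psi>49.2$.

Call a node *admissible* if $z\ge3/2$, or if $p\ge0.1464$ and $\mu\ge2$. By (i), an admissible node that is not disclosed has $z\ge3/2$, and hence $\mu>52$.

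For a grouping node define the *allowance* $A$. It equals $\Psi(\mu,p)$ if the node is terminal, and $\Psi(\mu,p)-\Psi(\mu/k,p_j)$ otherwise.

**Lemma 4.** *An admissible grouping node satisfies $J\le A/6$ and $Y\le21$. If it is terminal, then*
$$22+J\ell(Y)+(\mu/k)\,d(p_j)\le A .$$
*Otherwise, $22+J\ell(Y)\le A$ and its child is admissible.*

*Proof. Terminal case.* By (ii), $p<0.22$. By the minimality of $j$, we have $\frac12\ln2\le k\lambda<\ln2$. Write
$$\alpha=\frac{d(p_j)}{k\varphi^2},\qquad \beta=\frac a{k\varphi^2},\qquad \gamma=\frac{1.2\,kr^2}{e\,\varphi^2}.$$
The term $1.2k(k+1)r^2/e$ in $Y$ is below $0.27$. For $j=1$ and $j=2$ this follows from $p<0.22$ and $p<0.1465$, respectively. For $j\ge3$ it follows from $kr<\ln2$. The left side of the claim is therefore at most
$$G(z)=22+\alpha z^2+\beta z^2\,\ell(\gamma z^2+0.27).$$
The ratio $G(z)/z^{1.1}$ is convex in $\ln z$. By (7), it suffices to verify $G(z)\le16.38z^{1.1}$ at the ends of an interval $[z_1,z_2]$ containing $z$. Table 1 does this.

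**Table 1.** Upper bounds on $\alpha,\beta,\gamma$, and the resulting endpoint values. $G$ is rounded up and the last column is rounded down. At the lower end, $16.38z_1^{1.1}$ exceeds 25.58 for $z_1=1.5$ and 31.26 for $z_1=1.8$.

| $j$ | $p$ | $\alpha$ | $\beta$ | $\gamma$ | $z_1$ | $z_2$ | $G(z_1)$ | $G(z_2)$ | $16.38z_2^{1.1}$ |
|---|---|---|---|---|---|---|---|---|---|
| 1 | 0.21–0.22 | 1.07 | 0.65 | 1.87 | 1.8 | 2.81 | 31.1 | 50.6 | 51.0 |
| 1 | 0.19–0.21 | 1.34 | 0.57 | 1.61 | 1.8 | 3.04 | 30.9 | 55.1 | 55.6 |
| 1 | 0.165–0.19 | 1.78 | 0.45 | 1.19 | 1.8 | 3.37 | 30.8 | 61.6 | 62.3 |
| 1 | 0.1464–0.165 | 2.21 | 0.33 | 0.82 | 1.8 | 3.68 | 30.9 | 67.7 | 68.6 |
| 2 | 0.125–0.1465 | 0.44 | 0.62 | 1.22 | 1.5 | 4.12 | 25.3 | 75.7 | 77.7 |
| 2 | 0.1–0.125 | 0.78 | 0.47 | 0.86 | 1.5 | 4.81 | 25.0 | 87.2 | 92.1 |
| 2 | 0.0795–0.1 | 1.30 | 0.33 | 0.55 | 1.5 | 5.60 | 25.53 | 105.6 | 108.9 |
| 3 | all | 0.95 | 0.55 | 0.73 | 1.5 | 4.48 | 25.4 | 84.2 | 85.2 |
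| $\ge4$ | all | 0.95 | 0.40 | 0.54 | 1.5 | 5.89 | 24.9 | 114.0 | 115.1 |

The entries are obtained as follows. The value of $z_1$ comes from admissibility and (i).

For $j=1$ we have $a/k=p^2/2$, and for $j=2$ we have $a/k=p^2/2+p^2q^2$. By monotonicity, $\alpha$ is bounded at the left end of the range of $p$, and $\beta,\gamma$ at the right end. Since pairing was not chosen, $z<1.5/y$, with $y$ from (6) taken at the left end.

For $j\ge3$ put $g=\varphi^2/\lambda$. Then $0.421\le g\le0.576$ for $j=3$, and $0.575\le g\le1$ for $j\ge4$. The range of $k\lambda$ gives
$$\alpha\le\frac{0.545}g,\qquad \beta\le\frac{1-p_j/(k\lambda)}{2g}\le\frac{0.23}g,\qquad \gamma\le\frac{0.306}g .$$
For $j=3$, $\alpha$ is largest at the left end $\lambda=(\ln2)/16$, where $g>0.575$. Condition (b) failed at $j-1$, so $\mu\lambda<12/(k\lambda)<34.63$. Hence $z^2<34.63\,g$.

Every row also satisfies $\beta z_2^{0.9}<16.38/6$ and $\gamma z_2^2+0.27<21$. This gives the bounds on $J$ and $Y$.

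*Nonterminal case.* Here $j\ge2$, $p_j<1/4$ and $w=k\mu\lambda^2\ge6$. Let $(\mu_i^+,p_i^+)$ be the second child that pairing would produce at $(\mu/2^i,p_i)$. Applying Lemma 3 repeatedly,
$$A\ge\sum_{i<j}\Psi(\mu_i^+,p_i^+).$$
The squared weight of the $i$-th term is $2^{i-1}\mu\lambda^2\eta(p_i)^2$, where $\eta(p)=p\theta/(\lambda s)$ is decreasing. From $p_j<1/4$ we get
$$\eta(p_{j-2})^2\ge0.698,\quad \eta(p_{j-1})^2\ge0.476,\quad \varphi(p_{j-2}^+)\le0.0784,\quad \varphi(p_{j-1}^+)\le0.1381 .$$
Keeping only the last two terms of the sum,
$$A\ge14\left[\frac{(0.0872w)^{0.55}}{0.0784^{0.1}}+\frac{(0.119w)^{0.55}}{0.1381^{0.1}}\right]\ge10\,w^{0.55}.$$

Also $Y\le0.442w+0.07$. There are two subcases.

- If $j\ge3$, minimality gives $w<12$. The bounds $p\le\lambda$ and $p_j\ge k\lambda-k^2\lambda^2$ give $J\le w/2$.
- If $j=2$, then $z^+<3/2$ gives $w<18/0.698<26$. Moreover, $J\le\frac32\mu p^2\le3w/8$.

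By convexity in $\ln w$, it again suffices to check the endpoints. At $w=6,12,26$, the bounds on $22+J\ell(Y)$ are $26.4,\ 36.6,\ 56.5$. The values of $10w^{0.55}$ exceed $26.7,\ 39.2,\ 60.0$. The bounds $J\le A/6$ and $Y\le21$ follow from the upper endpoints.

Finally, the child has squared weight $w\,(\varphi(p_j)/k\lambda)^2$, which exceeds $8$ if $p_j<0.1464$. Its nominal length is $w/(k\lambda)^2>49$. So it is admissible. ∎

**Proof of Theorem 1.** The root is admissible, and so are both children of an admissible pairing node. For the second child this is the selection rule. For the first child it is immediate if $p_1\ge0.1464$. Otherwise $\varphi(p_1)\ge p_1\ge p\theta/s$, so its weight is at least $z^+$. Nominal lengths are at least halved at each step, so the tree is finite.

Take $v=20$ first. We claim that the costs in the subtree of an admissible node sum to at most $\Psi(\mu,p)-d(p)$. We argue by induction.

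- For disclosure, this is the selection rule.
- For pairing, the sum is at most $\Psi(\mu,p)-d(p_1)-d(p^+)+d(p)$, by Lemma 3. By (2), $d(p_1)+d(p^+)\ge2d(p)$.
- For grouping, the claim follows from Lemma 4, because $v+1+d(p)\le22$.

By Lemma 3, the allowances of all grouping nodes sum to at most $\Psi_0$. Each allowance is at least $22$ and at least $6J$. So there are at most $\Psi_0/22$ grouping nodes, and
$$\sum J\le\Psi_0/6.\tag{8}$$
A larger $v$ adds $v-20$ to the cost of each grouping node. The total cost is thus at most $(v+2)\Psi_0/22$, and Lemma 2 completes the proof. ∎

### 4.4 Underestimated QBER

**Proof of Theorem 2.** Keep the tree built for $\hat Q$. Mark by a prime the quantities computed along this tree from the true rate $Q$. The maps $p\mapsto p_j$ and $p\mapsto p^+$ are increasing, and $s^2$ is decreasing. Hence $p'\ge p$ and $\mu'\le\mu$ at every node. In particular, the costs of disclosure and pairing nodes do not increase.

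For a grouping node put $\kappa=\mu'\delta/k$, where $\delta=kD(p'\|p)-D(p_j'\|p_j)$. The chain rule at a pairing step reads
$$2D(p'\|p)=D(p_1'\|p_1)+s'^2D(p'^+\|p^+).$$
Applying it along the tree, and $j$ times inside each grouping node, we obtain
$$\sum\kappa\le\mathcal D,\qquad \kappa=\sum_{i<j}\mu_i'^+D(p_i'^+\|p_i^+).$$

Formula (4) holds with $\Delta'$ and $a'$. Write the entropies in $\Delta'$ as cross-entropies minus divergences. Using $p_j\ge kr\,q^k$ and $1-p_j\ge q^k$, we get
$$\Delta'\ln2\le a'\ln(k^2r^2)+\delta .$$
By (5) and $\mu'\le\mu$, the node then contributes at most
$$v+1+J'\big(\ell(Y)+\log e\big)+\kappa\log e.\tag{9}$$

It remains to bound $W=\sum\max(J'-J,0)$. We have $J=\sum_{i<j}\mu_i^+p_i^+$, and likewise for $J'$. For any two rates and any $u>0$, the variational formula for relative entropy gives $up'\le D(p'\|p)+(e^u-1)p$. Since $\mu_i'^+\le\mu_i^+$, it follows that $uJ'\le\kappa+(e^u-1)J$. By (8), for $0<u<3$,
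$$W\le\frac{\mathcal D}u+\frac{e^u-1-u}u\,\frac{\Psi_0}6\le\frac{\mathcal D}u+\frac{u\,\Psi_0}{12(1-u/3)} .$$
Minimizing over $u$ gives $W\le\sqrt{\Psi_0\mathcal D/3}+\mathcal D/3$.

The bound on FER now follows from $\sum J'\le\Psi_0/6+W$. By Lemma 4, $\ell(Y)\le4.4$. So, by (9), the total cost exceeds that in Theorem 1 by at most
$$\frac{\log e}6\,\Psi_0+(4.4+\log e)\,W+\mathcal D\log e\ \le\ \frac{\Psi_0}4+3.5\Big(\sqrt{\Psi_0\mathcal D}+\mathcal D\Big).\qquad∎$$

## 5 Performance and comparison

All values given for our scheme are evaluations of the theorems. No simulation or experiment was performed.

**Efficiency.** Table 2 lists the bound of Theorem 1, divided by $(1-\mathrm{FER})\,nh(Q)$. For $Q\le11\%$ the function $h(Q)/\sqrt Q$ increases, so $\varphi(Q)/h(Q)$ decreases. The table therefore also controls the intermediate error rates.

**Table 2.** Proven upper bounds on $f_{\rm ec}$ for $\hat Q=Q$. The last column bounds FER over the whole row.

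| $n$ | $v$ | 0.5% | 1% | 2% | 3% | 5% | 8% | 11% | FER |
|---|---|---|---|---|---|---|---|---|---|
| $1.36\times10^6$ | 22 | 1.0384 | 1.0296 | 1.0227 | 1.0194 | 1.0158 | 1.0129 | 1.0111 | $2.7\times10^{-4}$ |
| $10^7$ | 24 | 1.0170 | 1.0131 | 1.0101 | 1.0087 | 1.0071 | 1.0058 | 1.0050 | $2.0\times10^{-4}$ |
| $10^8$ | 26 | 1.0066 | 1.0051 | 1.0040 | 1.0034 | 1.0028 | 1.0023 | 1.0020 | $1.8\times10^{-4}$ |

**Table 3.** Comparison with earlier schemes.

| Scheme | Length | $f_{\rm ec}$ | Evidence |
|---|---|---|---|
| Asymmetric adaptive LDPC [1] | $1.36\times10^6$ | $\ge1.15$ | simulation, experiment |
| Polar codes [8], $Q=2\%$ | $2^{30}$ | 1.046 | numerical |
| Optimized Cascade [5,6] | $2^{16}$ | 1.025 | simulation |
| This work, $Q$ from 2% to 11% | $1.36\times10^6$ | $\le1.023$ | proof |
| This work, $Q$ from 0.5% to 11% | $10^8$ | $\le1.007$ | proof |

At the block size of [1], the excess over the Shannon limit is more than six times smaller than in [1] for every $Q$ from 2% to 11%. The setup of [1] has an optical error probability of 2%, so this is its relevant range. With the single-photon term of (1) unchanged, the saving is over 24,000 secret bits per block at $Q=2\%$.

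At this block size our bound does not beat 1.025 for $Q\le1\%$. At $n=10^7$ it does so over the whole range of Table 2.

**Inexact estimate.** Take $n=1.36\times10^6$, $v=22$ and $\hat Q=2\%$. For true rates of 2.2%, 2.5% and 3%, Theorem 2 gives $f_{\rm ec}\le1.041$, $1.064$ and $1.107$, respectively. In each case FER is below $10^{-3}$. Thus the guarantee remains better than 1.15 even when the true QBER is 50% above the estimate. An estimate from earlier blocks or decoy pulses, as in [1], should be lowered by its uncertainty, since Theorem 2 does not cover $\hat Q>Q$.

**Computation.** We state the remaining costs for the ideal run with $\hat Q=Q$. A pairing step needs $O(m)$ XOR operations, and the tree has depth at most $\log n$. A grouping step needs $O(m)$ operations per check, and has $J<14$. It removes at least half of its nominal length from the tree, so the nominal lengths of all grouping nodes sum to at most $2n$. Each party therefore performs $O(n(v+\log n))$ XOR operations on average. Bob returns one bit for each bit sent by Alice.

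**Rounds.** A disclosure or pairing node takes one round. A grouping node takes at most $v+j+1$ rounds, plus on average $\log n+4$ per repair when the two searches in a block run in parallel.

From any pairing node, following second children leads to a disclosure or grouping node of weight at least $3/2$. There are at most $\Psi_0/22$ of these. Hence there are at most $(\Psi_0/22)\log n$ pairing nodes, and the number of disclosure nodes is larger by one.

The mean number of rounds is thus $O((v+\log n)\Psi_0)$. For $n=1.36\times10^6$, $Q=2\%$ and $v=22$, these counts give fewer than $3.2\times10^4$. This is far more than in [1]. For comparison, optimized Cascade uses 400 to 700 messages per frame of $2^{16}$ bits [6], although its frames can run in parallel. Our scheme is therefore suited to low-latency links, and we make no claim about measured throughput.

## 6 Conclusions

We have described a reconciliation scheme built from lossless pairing, bisection and random parity checks, and proved explicit bounds on its leakage and failure probability. It needs no iterative decoder on either side. For blocks of $1.36\times10^6$ bits and QBER from 2% to 11%, its guaranteed efficiency is below both that of the asymmetric adaptive LDPC scheme and the best simulated value known to us. The advantage grows with the block size, and the penalty for underestimating the QBER is bounded explicitly.

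The analysis assumes independent errors and ideal public randomness. Extending it to correlated errors and overestimated rates, and reducing the number of rounds, remain open.
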